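# Arbitrarily weak asynchronicity and the global attractor of coupled circle map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring of coupled sine circle maps under random updating. Simulations by Gupte, Janaki and Sinha suggested that asynchronicity replaces the co-existing attractors of this lattice by a single one. We prove this for every ring of at least four sites, over most of the strongly coupled mode-locked regime, and for every random rule that can update any one site alone. Apart from a null set, all initial states converge almost surely to the synchronized fixed point. Under sequential rules the only exceptions are the unstable fixed points. An arbitrarily small probability of skipping a site is enough. We also exclude disjoint attractors in a regime with no fixed point. Finally, we show that the hypothesis cannot be dropped: under complete random sweeps, multistability can survive at strong coupling for every lattice size.

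&nbsp;

A coupled map lattice updated in parallel often has several attractors, and its long-time behaviour then depends on how it was prepared. Changing the order of the updates can change this behaviour qualitatively [2]. Gupte, Janaki and Sinha [1] simulated coupled circle maps at $(\epsilon,\omega)=(0.97,0.02)$, $(0.8,0.2)$ and $(0.8,0.08)$, where $\epsilon$ is the coupling and $\omega$ the frequency. Under sweeps in random order, their three classes of initial states led to the same behaviour. They proposed that even partial asynchronicity might bring a lattice to its generic attractor from any initial state.

Related work is mostly numerical or based on linear stability. Asynchronous updating restores directed percolation exponents [3], stabilizes uniform states [4–7], and removes many attractors of Boolean networks [8]. The parallel circle map lattice has intermittent and solitonic phases [9,10]. The closest rigorous result we know is due to Fischer [11]. It gives a unique invariant measure, within a class of regular measures, for weakly coupled expanding maps with Poisson updating. We know of no global result for the lattice of [1], which is strongly coupled, discontinuous, and neither expanding nor contracting.

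In this paper we prove such a result. We use no simulations. All decimals are values of elementary functions, rounded in the safe direction.

The lattice is a ring of $N\ge4$ sites with states $x_i\in[0,1)$. Put

$$s(x)=\frac{\sin2\pi x}{2\pi},\qquad g(x)=x-s(x),\qquad t=1-\epsilon,$$

$$F_i(x)=\omega+t\,g(x_i)+\frac\epsilon2\,[g(x_{i-1})+g(x_{i+1})].\tag{1}$$

An update of site $i$ replaces $x_i$ by $F_i(x)$ mod 1. As in [1], the reduction follows the averaging. The update *wraps* if $F_i\ge1$. For $\omega<1/2\pi$ there is a synchronized fixed point $x^*$, with every site at $\arcsin(2\pi\omega)/2\pi$.

A *step* is a finite list of sets of sites. The sets are updated in turn, and the sites within a set simultaneously. A *rule* draws steps independently from a distribution on finitely many steps. It is *sequential* if all its sets are single sites. It is *free* if, for each $i$, the step that updates only $i$ has positive probability.

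Choosing one random site per step, as in [3,7], is free and sequential, and so is the jump chain of Poisson updating. Parallel updating and the complete sweeps of [1] are not free. Both become free if each site is skipped independently with any probability $\eta\in(0,1)$.

**Theorem 1.** *Suppose that*

$$\frac12\le\epsilon<1,\qquad \max\Big\{\frac{\epsilon(1-\epsilon)}4,\frac1{80}\Big\}\le\omega<\frac1{2\pi}.\tag{2}$$

*Then every fixed point other than $x^*$ is linearly unstable. Under any free rule and from any initial state, the trajectory almost surely converges to $x^*$ or lands exactly on one of these unstable points. The initial states from which landing is possible have Lebesgue measure zero. Under a sequential rule they are just the unstable fixed points themselves.*

Region (2) covers more than 70% of the rectangle $1/2\le\epsilon<1$, $0<\omega<1/2\pi$. It contains the points $(0.97,0.02)$ and $(0.8,0.08)$ of [1]. It also contains the percolation point $(0.7928,0.06)$ and the solitonic point $(0.937,0.037)$ of [10]. The remaining point of [1] is treated next.

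**Theorem 2.** *Let $(\epsilon,\omega)$ lie in a sufficiently small neighbourhood of $(0.8,0.2)$, independent of $N$. There is a state $x^\dagger$ such that, under any free rule and from any initial state, the trajectory almost surely visits every neighbourhood of $x^\dagger$ with positive lower frequency. In particular, no two nonempty invariant sets have disjoint closures.*

**Theorem 3.** *(a) Let $(\epsilon,\omega)$ be sufficiently close to $(0.5,0.159)$, which is a point of (2). Under complete sweeps in any orders, a trajectory starting in $[0.26,1)^N$ never has two adjacent sites below $0.26$. It therefore stays away from the attracting point $x^*$.*

*(b) Suppose that $\delta+\omega\le0.15$ and $0<\omega\le0.95\,\delta$. If $\epsilon=1-\delta$ and $N$ is even, parallel updating has an attracting 2-cycle besides $x^*$. If $\epsilon=\delta$, every rule that updates all sites has at least $2^{\lfloor N/2\rfloor}$ attracting fixed points.*

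We first set up the tools, and then treat the three theorems as three cases.

*Elementary moves.* Let $1/2\le\epsilon<1$ and $0<\omega<1/2$. The function $g$ is odd, strictly increasing, and convex on $[0,1/2]$. It satisfies $g(1-x)=1-g(x)$, and $g(x)\le6.58x^3$ for $x\ge0$. Define

$$u_i=1-x_i,\qquad z_i=g(u_i),\qquad \zeta=\frac{2\omega}\epsilon,\qquad \sigma_i=\omega-\frac\epsilon2(z_{i-1}+z_{i+1}).$$

Then $1-F_i=tz_i-\sigma_i$. Define also

$$A(u)=u-tg(u)=s(u)+\epsilon g(u),\qquad B(u)=s(u)+\frac\epsilon2g(u).$$

The function $A$ is strictly increasing, so $tg(u)\le u$ on $[0,1]$. The function $B$ is concave on $[0,1/2]$, and its minimum on $[1/2,1]$ is

$$\mu(\epsilon)=\frac\epsilon4+\frac1{2\pi}\Big(\frac\epsilon2\arccos\frac\epsilon{2-\epsilon}-\sqrt{1-\epsilon}\Big)\ge\mu(1/2)>0.0614 .$$

Hence $B\ge0$ on $[0,1]$.

Call site $i$ *ripe* if $\sigma_i>0$, that is, if $z_{i-1}+z_{i+1}<\zeta$. Call it *settled* if $F_i\le x_i$, that is, if $A(u_i)\le-\sigma_i$. Adding this inequality at two adjacent settled sites gives

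$$B(u_i)+B(u_{i+1})\le\frac\epsilon2(z_{i-1}+z_{i+2})-2\omega.\tag{3}$$

Fix a relatively open target $O\subset[0,1]^N$. Let $D_n$ be the set of states from which no sequence of at most $n$ single-site updates leads into $O$. Put $D=\bigcap_n\overline{D_n}$. This is a compact subset of $[0,1]^N$ disjoint from $O$.

**Lemma 1.** *(i) Under a free rule, a trajectory almost surely enters $O$ or has distance to $D$ tending to zero. If $D$ is empty, then $O$ is entered within a fixed number of steps with probability bounded below, uniformly in the initial state.*

*(ii) The set $D$ is preserved by every update with $F_i\neq1$. It is also preserved by the following moves, each of which changes only site $i$.*

- ***Relax:*** *if $\sigma_i\le0$, set $u_i$ to the solution of $A(u_i)=-\sigma_i$.*
- ***Fire:*** *if $\sigma_i>0$, bring $x_i$ to some value at most $\omega$.*
- ***Refill:*** *if $0<\sigma_i<t$, bring $u_i$ to some value at most $t-\sigma_i$.*

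*Proof.* By compactness, every open set containing $D$ contains some $D_n$. From outside that set, $O$ is entered within $n$ steps with probability at least $\gamma^n$, where $\gamma$ is the least probability of a single-site step. This gives (i).

An update maps $D_{n+1}$ into $D_n$. Passing to limits shows that it preserves $D$ when $F_i\ne1$. When $F_i=1$, at least one of the outcomes $x_i=0$, $x_i=1$ lies in $D$, and we follow that one. Now update site $i$ repeatedly.

If $\sigma_i\le0$, the increasing map $u\mapsto tg(u)-\sigma_i$ keeps positive values positive, and its iterates converge to its unique fixed point. If $\sigma_i>0$, each non-wrapping update lowers $u_i$ by at least $\sigma_i$. So a wrap occurs, and it gives $x_i=\sigma_i-tz_i\le\omega$. If also $\sigma_i<t$, each wrap lowers $x_i$ by at least $t-\sigma_i$. So a non-wrapping update occurs, and it gives $u_i\le t-\sigma_i$. ∎

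Order states coordinatewise in $x$. Every state of $D$ lies below a maximal one. By Lemma 1, each site of a maximal state is either settled or ripe, and at a ripe site

$$tz_i\le\sigma_i,\qquad\text{and}\qquad u_i\le t-\sigma_i\ \text{ whenever }\sigma_i<t.\tag{4}$$

&nbsp;

*Case I: the mode-locked regime.* Assume (2), and put $c=\pi\omega/2$. Then $\omega<c<1/4$ and $s(c)>\omega$. Call a site *low* if $x_i<c$, and let $O$ be the set where all sites are low. Updates preserve $O$, and $g'\le g'(c)<1$ there. So a trajectory entering $O$ converges to $x^*$ almost surely. A neighbour of a low site is never ripe, since $1-g(1/4)>0.9>\zeta$.

We shall show that $D$ consists exactly of the other fixed points. The first step compares a state with linear profiles, in the spirit of comparison arguments for lattice fronts [12,13]. For all real $u$ and $r$,

$$tg(u)+\frac\epsilon2[g(u-r)+g(u+r)]=u-\kappa(r)s(u),\qquad \kappa(r)=1-2\epsilon\sin^2\pi r.\tag{5}$$

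Put $\omega_0=1/(100\epsilon^2)$. Treating $\epsilon\ge0.9$ and $\epsilon\le0.9$ separately, we see from (2) that $\omega\ge\omega_0$. Define $0<p<q\le1/2$ by $\kappa(p)=2\pi\omega_0$ and $\kappa(q)=0$. Then

$$p\le\frac13,\qquad q\le\frac1{4\epsilon}.\tag{6}$$

The first bound holds because $\epsilon^2(1-3\epsilon/2)\le1/16<\pi/50$. The second holds because $\sin^2(\pi v/2)\ge v$ on $[1/2,1]$.

**Lemma 2.** *Suppose that site $i$ is settled, and that either $u_i-u_{i-1}\ge p$ or $z_{i-1}\le\zeta\le z_i$. Then $u_{i+1}-u_i\ge p$. Consequently, if sites $1,\dots,m$ are settled, with $m\ge1$ and $z_0,z_{m+1}<\zeta$, then $m=1$ and $z_1<\zeta$.*

*Proof.* Combining (5) with the settled inequality gives

$$\frac\epsilon2[z_{i+1}-g(u_i+r)]\ \ge\ \omega+\kappa(r)s(u_i)+\frac\epsilon2[g(u_i-r)-z_{i-1}].$$

It suffices to make the right side nonnegative for some $r\ge p$. Under the first hypothesis, $r=p$ makes it at least $\omega-\omega_0$.

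Under the second, it is at least $\kappa(r)s(u_i)+\frac\epsilon2g(u_i-r)$. If $u_i\ge p$, take $r=\min(u_i,q)$; both terms are then nonnegative. If $u_i<p$, take $r=p$. From $6.58u_i^3\ge\zeta\ge0.02/\epsilon^3$ we get $u_i\ge0.144/\epsilon$. Then (6) gives

$$\kappa(p)s(u_i)\ge0.78\,\omega_0,\qquad \frac\epsilon2g(p-u_i)\le\frac\epsilon2\cdot6.58\Big(\frac{0.106}\epsilon\Big)^3<0.4\,\omega_0 .$$

This proves the first assertion.

For the second, suppose that some $z_i\ge\zeta$ with $1\le i\le m$. From the first such site onwards $u$ increases, which contradicts $z_{m+1}<\zeta$. So all these $z_i$ are below $\zeta$. If $m\ge2$, then (3) contradicts $B\ge0$. ∎

**Lemma 3.** *At every solution $x\ne x^*$ of $F(x)=x$ in $(0,1)^N$, the Jacobian $J$ of $F$ has Perron eigenvalue $\rho>1$.*

*Proof.* Write $J=W\operatorname{diag}(d_i)$, where $W$ is the averaging operator in (1) and $d_i=g'(x_i)>0$. At a smallest coordinate $s(x_i)\ge\omega$, so $x\ge x^*$ and this coordinate is below $1/2$.

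Suppose first that all $x_i\le1/2$. Strict convexity of $g$ gives $J(x-x^*)\ge x-x^*$, with strict inequality somewhere. Hence $\rho>1$.

Otherwise $x_k\le1/2<x_{k+1}$ for some $k$. Extend $x$ periodically to $\mathbb Z$. Lemma 2 and its mirror image give $|x_{j+1}-x_j|<p$ for all $j$. So the profile $r_j=x_k+(j-k)p$ satisfies $|x_j-1/2|\le|r_j-1/2|$.

Put $\theta_j=2\pi r_j$, and relabel so that $0\le\theta_j<2\pi$ exactly for $j=1,\dots,n$. Let $v_j=1-\cos\theta_j$ at these sites and $v_j=0$ elsewhere. Then $0\le v_j\le d_j$. Let $w$ be the positive Perron vector. The inequality $2v_iv_j\le v_i^2\,d_jw_j/(d_iw_i)+v_j^2\,d_iw_i/(d_jw_j)$ gives

$$\langle v,Wv\rangle\le\rho\sum v_j^2/d_j\le\rho\sum v_j .$$

It remains to show that $\langle v,Wv\rangle>\sum v_j$.

Put $\beta=\pi p\le\pi/3$, $\tau=\beta-\theta_1$ and $\tau'=\theta_n+\beta-2\pi$, so that $|\tau|,|\tau'|\le\beta$. Without truncation, $W(1-\cos\theta)=1-\kappa(p)\cos\theta$. The truncation costs $\frac\epsilon2(\cos\tau-\cos\beta)^2$ at one end, and the same with $\tau'$ at the other. Therefore

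$$\langle v,Wv\rangle-\sum v_j\ \ge\ \kappa(p)\sum_{j=1}^n(\cos^2\theta_j-\cos\theta_j)-\epsilon(1-\cos\beta)^2.$$

The sum on the right equals $1/(2p)+e(\tau)+e(\tau')$, where

$$e(\tau)=\frac\tau{4\beta}-\frac{\sin\tau}{2\sin\beta}+\frac{\sin2\tau}{4\sin2\beta}.$$

This function vanishes at $0$ and $\pm\beta$, and $|e'''|\le1.75/\sin\beta$ on $[-\beta,\beta]$. The interpolation remainder gives

$$|e|\le\frac{1.75}{6\sin\beta}\cdot\frac{2\beta^3}{3\sqrt3}<0.15.$$

By (6), $1/(2p)\ge\max(3/2,2\epsilon)$, so the sum is at least $1.6\epsilon$. The positive term thus exceeds $0.1/\epsilon$. The subtracted term is

$$\frac{\epsilon\sin^4\beta}{(1+\cos\beta)^2}\le\frac{(1-\kappa(p))^2}{9\epsilon}<\frac{0.098}\epsilon .\qquad∎$$

The next lemma is the main step. It fires a well-spaced set of sites and then lets the short intervals between them decay.

**Lemma 4.** *No maximal state of $D$ has a ripe site.*

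*Proof.* Suppose that one does. We use the moves of Lemma 1 to make every site low, which contradicts $D\cap O=\emptyset$. To *clear* an interval is to make its sites low.

*Single sites and pairs.* A single site between low sites is cleared by relaxing it, because this gives $A(x_i)<\omega+\epsilon g(c)<A(c)$.

Next put

$$\Pi=\mu(\epsilon)-\omega-\frac\epsilon2g(c).$$

If $\Pi>0$, then $B>\omega+\frac\epsilon2g(c)$ on $[c,1]$. Indeed, this holds at $c$ and on $[1/2,1]$, and concavity covers the rest. Consider a pair between low sites, and let $M\ge c$ bound both its values. Updating either site gives at most

$$\omega+\frac\epsilon2g(c)+\Big(1-\frac\epsilon2\Big)g(M)=M-\Big[B(M)-\omega-\frac\epsilon2g(c)\Big].\tag{7}$$

So pairs can be cleared when $\Pi>0$.

The quantity $\Pi$ increases with $\epsilon$ and decreases with $\omega$. It is concave along the segment from $(1/2,\,0.059)$ to $(1-1/2\pi,\,1/2\pi)$, since $\mu$ is a minimum of affine functions and $\epsilon g(c)$ is convex there. At the two ends it exceeds $0.0614-0.0604$ and $0.19751-0.19735$ respectively. Hence

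$$\Pi\le0\quad\Longrightarrow\quad\epsilon+\omega<1\ \text{ and }\ \omega>\frac\epsilon4-\frac1{15}.\tag{8}$$

*Gaps.* Let $I$ be a set of pairwise nonadjacent ripe sites. Firing one of them leaves the others ripe, so all of them can be made low. Call the intervals between them *gaps*. The end sites of a gap have $z<\zeta$.

If $I$ is maximal under inclusion, the interior sites of a gap are not ripe, so they are settled. By Lemma 2, every gap then has length at most three. The two ends of a gap of length three have $z$-sum at least $\zeta$, whereas the two neighbours of a site of $I$ have $z$-sum below $\zeta$. Summing around the ring shows that some gap has length at most two.

*A sharper bound when $\epsilon+\omega<1$.* In this case $\sigma_i<t$, so (4) gives $u_i\le t(1-z_i)$ at ripe sites.

Suppose that a ripe site had $z_i\ge\zeta$. Then $t\zeta\le\omega$, so $t\le1/3$. Also $\zeta\ge t/2$ by (2), so $u_i\le t(1-t/2)<0.3$. Since $g(u)<u/2$ on $(0,0.3]$, we would get $z_i<t/2\le\zeta$, a contradiction.

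By Lemma 2, the sites that are not ripe are therefore isolated, and all $z_i<\zeta$. Moreover all $u_i<3/8$. At ripe sites this follows from $u_i+z_i/2\le1/2$. At the others it follows from $A(u_i)<\epsilon g(3/8)$.

We now distinguish three parameter ranges.

*(a) $\Pi>0$ and $\epsilon+\omega<1$.* Fire the first, third, fifth, … sites of each run of ripe sites. If all sites are ripe, use spacings two and three instead. Every gap has length at most two and can be cleared.

*(b) $\Pi\le0$.* By (8) the sharper bound applies. We claim that a triple $1,2,3$ between low sites can be cleared if $z_2<\zeta$ and $u_2<3/8$.

Pass to a state of $D$ that is maximal among those obtained by raising only these three sites. Sites 1 and 3 are then settled. Suppose that site 2 is not ripe, so that it is settled too. With $v=\max(u_1,u_3)$,

$$A(v)\le\frac\epsilon2(1+z_2)-\omega,\qquad A(u_2)\le\epsilon g(v)-\omega.\tag{9}$$

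The first inequality gives $v\le1/2$. Adding the two and using (8) gives

$$s(v)+B(u_2)\le\frac\epsilon2-2\omega<\frac2{15}.$$

Both $B(1/6)$ and $B(3/8)$ exceed $2/15$. By concavity $u_2<1/6$, so $z_2<0.029$. Now (8) and (9) give

$$A(v)<0.2645\,\epsilon+\frac1{15}<A(1/3),\qquad g(v)\ge\frac\omega\epsilon>\frac7{60}>g(1/6).$$

Thus $1/6<v<1/3$, and $s(v)>0.137>2/15$, a contradiction. So site 2 is ripe. Firing it leaves two single sites, which proves the claim.

There are two ripe sites at distance two, and they are nonadjacent because $N\ge4$. Extend them to a maximal $I$ and fire it. Clear the single site between these two, and then proceed around the ring. Triples are cleared by the claim. A pair is preceded by at least two low sites, so it can be treated as a triple by including one of them.

*(c) $\epsilon+\omega\ge1$.* Here $\epsilon>1-1/2\pi$ and $\Pi>0$. Fire a maximal $I$, clear a gap of length at most two, and proceed around the ring. It remains to clear a triple $3,4,5$ when sites $0,1,2,6$ are low. We know that $z_3,z_5<\zeta$ and that site 4 is settled.

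Suppose first that $\omega\le0.07$, so that $\epsilon\ge0.93$. A relaxed site has $x_i=m+(\omega-ts(x_i))/\epsilon$, where $m$ is the mean of $g$ over its neighbours. Relaxing the ends thus gives $x_3,x_5\le g(x_4)/2+0.092$, after which the middle is not ripe. Relaxing the middle gives $x_4\le\max(g(x_3),g(x_5))+0.088$. Alternating these moves yields the following upper bounds.

| Round | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Ends | 0.592 | 0.555 | 0.516 | 0.457 | 0.345 |
| Middle | 0.767 | 0.697 | 0.620 | 0.503 | 0.302 |

Since $s>\omega$ on $[c,0.35]$, further updates clear the triple.

Suppose now that $\omega>0.07$. We have $A(u_4)<\frac\epsilon2z_3<\omega$. As $B\ge0$, this gives $z_4<z_3$. It also gives $u_4<\zeta/2<0.2$, and hence $z_4<\zeta/8$.

Among the states of $D$ that differ from the present one only at sites 1 and 2, take a maximal one subject to $x_1\le\max(x_2,c)$. Suppose that site 3 is not ripe, so that $z_2+z_4\ge\zeta$. Either $x_1\le c$ or $z_1\ge z_2$, and in both cases $z_1+z_3\ge\zeta$. So site 2 is not ripe, and by maximality it is settled. By (7), updating site 1 respects the constraint, so site 1 is settled too. Then (3) gives

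$$B(u_1)+B(u_2)<\frac\epsilon2-0.07.$$

But $z_2>7\zeta/8>g(0.275)$, so $u_1,u_2>0.275$. On $[0.275,1]$ we have $B\ge\epsilon/4-0.035$. Indeed, $B(0.275)>0.157+0.0589\,\epsilon$, while $\mu(\epsilon)-\epsilon/4$ is increasing and exceeds $-0.013$ at $\epsilon=1-1/2\pi$. Concavity covers the rest. This is a contradiction, so site 3 is ripe. Fire it, and clear the pairs $1,2$ and $4,5$. ∎

*The set $D$ consists of fixed points.* By Lemma 4, every maximal state $\bar y$ of $D$ satisfies $F(\bar y)\le\bar y$. By Lemma 2 all its $z_i$ are at least $\zeta$, so its coordinates are below 1. Thus no update wraps anywhere on $D$. It follows that every minimal state $\underline y$ satisfies $F(\underline y)\ge\underline y$.

Suppose that $D$ contains two distinct comparable states. Then we can choose $\underline y\le\bar y$ with $\underline y\ne\bar y$. We apply the standard order-interval argument for monotone maps [14].

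If $\bar y$ is fixed, then $\underline y<\bar y$ at every site, because equality at one site would spread to its neighbours. By Lemma 3 we can then lower $\bar y$ slightly along its Perron vector. So in either case we may assume that $\underline y\le\bar y$ and $F(\bar y)\le\bar y$, with $\bar y$ not fixed.

The iterates $F^n(\bar y)$ decrease to a fixed point $y\ge\underline y$. They never reach it, since $t>0$. If $y\ne x^*$, Lemma 3 shows that the product of $F^n(\bar y)-y$ with the left Perron vector eventually increases, which is impossible. Hence $\underline y\le x^*$, contradicting $D\cap O=\emptyset$.

So no two distinct states of $D$ are comparable. A single-site update produces a comparable state, so every state of $D$ is fixed. Conversely, every fixed point other than $x^*$ lies outside $O$ and hence in $D$. All these points are unstable by Lemma 3.

*A trajectory cannot approach $D$ without landing on it.* Choose a neighbourhood $V$ of $D$ such that no step started in $V$ wraps. Let $E_x$ be the event that the trajectory from $x$ stays in $V$ and tends to $D$. Drive all trajectories with the same steps. We claim that

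$$\mathbb P(E_x\cap E_y)=0\qquad\text{if }x\le y,\ x\ne y.\tag{10}$$

On this event the trajectories stay ordered. Their difference $\Delta$ almost surely becomes positive at every site. It tends to zero, because $D$ is compact and has no comparable pair. The increments of both trajectories also tend to zero, because $D$ consists of fixed points.

By Lemma 3, finitely many balls cover $D$, each with a positive vector $w$ such that $Jw\ge\lambda w$ throughout the ball, for a common $\lambda>1$. While both trajectories stay in one ball, $\min_i\Delta_i/w_i$ never decreases. It gains a factor $\lambda$ in each round in which all sites are updated. Changing balls costs a bounded factor, and is needed only $o(n)$ times in $n$ steps. The number of rounds almost surely grows linearly in $n$. So $\Delta$ is unbounded, which is absurd. This proves (10).

Put $\phi(x)=\mathbb P(E_x)$. If $x$ is not fixed, some single-site step, of probability $\gamma'\ge\gamma$, moves it to a distinct comparable state $x'$. By (10),

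$$\phi(x)\le1-\gamma'+\gamma'\phi(x')\le1-\gamma'\phi(x).$$

Hence $\phi(x)\le1/(1+\gamma)$.

Consider the event that the trajectory $X_n$ stays in $V$ from a given time on and tends to $D$. By Lévy's zero–one law, $\phi(X_n)\to1$ almost surely on this event. So $X_n$ is eventually a fixed point. With Lemma 1(i), this proves the almost sure alternative in Theorem 1.

*The exceptional states.* Fix a finite sequence of steps and a record of which updates wrap. On the states with this record, the composite map sends distinct comparable states to distinct comparable states. The states that it sends into $D$ therefore meet each line parallel to a coordinate axis at most once. They form a null set, and there are only countably many such sets.

Finally, suppose that $x$ differs from $y\in D$ only at site $i$. Then $0<|F_i(x)-y_i|\le t<1$, so updating site $i$ cannot produce $y$. A sequential rule thus never enters $D$ from outside. This completes the proof of Theorem 1. ∎

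&nbsp;

*Case II: beyond mode locking.* We compute at $(\epsilon,\omega)=(0.8,0.2)$. The required inequalities are strict, so they persist in a neighbourhood.

Put $h=0.263$, for which $g(h)<0.1044$. Call a site *high* if $u_i\le h$, and let $Q$ be the cube where all sites are high. We use three facts.

1. Relaxing a site next to a high site makes it high. So does a non-wrapping update of a high site with a high neighbour. Both statements follow from $(1-\epsilon/2)g(h)+\epsilon/2-\omega<h$.
2. If $x_i\le\omega$, an update of site $i+1$ does not wrap, and it gives $u_{i+1}\ge\frac\epsilon2(1-g(\omega))-\omega>0.18$.
3. After that update, $\sigma_i<\omega-\frac\epsilon2g(0.18)<0.186<t(1-g(\omega))$.

Let $P_i$ update the sites $i,\ i+1,\ i$ in this order. On $Q$ the first update wraps, since $g(h)<\omega$. By facts 2 and 3 the other two do not. The second leaves site $i+1$ high, by fact 1. The third gives $u_i\le t+\epsilon g(h)-\omega<h$. So $P_i$ maps $Q$ smoothly into itself.

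We have $g'<1.082$ at high sites and $g'<0.692$ on $[0,\omega]$. In the maximum norm, the three new values therefore have Lipschitz constants at most

$$1.082,\qquad(0.6+0.4\cdot0.692)\cdot1.082<0.949,$$

$$(0.2\cdot0.692+0.4+0.4\cdot0.949)\cdot1.082<0.994.$$

So the two coordinates changed by $P_i$ depend contractively on the state. Hence $P_N\circ\cdots\circ P_1$ is a contraction of $Q$. Let $x^\dagger$ be its fixed point, and let $O$ be any open neighbourhood of $x^\dagger$.

Suppose that $D$ is nonempty, and take a maximal state. A site of largest $u_i$ cannot be settled, since that would give $\omega\le-s(u_i)\le1/2\pi$. So it is ripe. If $\sigma_i<t$, it is high by (4). Otherwise $\frac\epsilon2z_{i+1}\le\omega-t$, and its neighbour is high. Label a high site 1.

We make the sites $i=2,\dots,N$ high in turn. If $\sigma_i\ge t$, first fire $i$ and update $i+1$, which makes $\sigma_i<t$ by fact 3. Then relax or refill $i$. This makes it high, by fact 1 or because $t<h$. An earlier site can be disturbed only when $i=N$. In that case site 1 stays high by fact 1, since site 2 is high.

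Thus $D$ meets $Q$. Being closed and preserved by the maps $P_i$, it contains $x^\dagger$. This contradicts $D\cap O=\emptyset$. So $D$ is empty, and Lemma 1(i) proves Theorem 2. ∎

The state $x^\dagger$ is not fixed, since each of its sites wraps when updated. The lattice therefore has no fixed point in this regime.

&nbsp;

*Case III: multistability that survives.* For Theorem 3(a), take $\epsilon=1/2$ and $\omega=0.159$. Call a site *fresh* if its latest update wrapped, so that its value is at most $\omega$. We show by induction over updates that every site that is not fresh has value at least $0.26$.

When a site wraps, its neighbours satisfy $g(x_{i-1})+g(x_{i+1})\ge1.364$. So both have $g\ge0.364$, and one has $g\ge0.682$. In particular, neither can wrap while the site is fresh.

Under complete sweeps, each neighbour is updated at most twice before the site's next update. Each such update gives at least $\omega+g(x)/2$, where $x$ is the neighbour's own previous value. From $g\ge0.364$ the two successive values are at least $0.341$ and $0.262$. From $g\ge0.682$ they are at least $0.5$ and $0.409$. At its next update, the fresh site therefore has

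$$F_i\ge0.159+\frac{g(0.262)+g(0.409)}4>0.265.$$

If neither a site nor its neighbours are fresh, then $F_i\ge0.159+g(0.26)>0.26$. This completes the induction. Fresh sites are never adjacent, and the final inequalities are strict, so (a) follows.

For Theorem 3(b), let $L=[0,0.2]$ and $H=[0.8,1]$. On both intervals $g'<0.7$, and $g(0.2)<0.049$. An update that takes weight at most $\delta$ from sites in $H$, and the rest from $L$, lands in $L$. An update that takes weight between $\delta$ and $0.15$ from sites in $L$, and the rest from $H$, lands in $H$, because $0<1-F_i<0.2$.

If $\epsilon=1-\delta$, parallel updating therefore exchanges the two alternating boxes $L\times H\times\cdots$ and $H\times L\times\cdots$ and contracts them. This gives the 2-cycle. It includes the period-two attractor observed at $(0.97,0.02)$ in [1].

If $\epsilon=\delta$, every update preserves each product of copies of $L$ and $H$ with no two adjacent factors $H$. Each such box contains an attracting fixed point. This is the familiar weak-coupling mechanism of [15]. ∎

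&nbsp;

To summarize, the proposal of [1] is true for the circle map lattice throughout region (2), for every $N\ge4$, as soon as any site can be updated alone. All time-dependent attractors disappear, and intermittency on a finite ring is a transient. The proposal is false at weak coupling. For complete sweeps it can fail even inside (2), where an arbitrarily small skipping probability then restores it.

Several questions remain. We have not settled complete sweeps at the three parameter points of [1], and we have not treated its logistic lattice. Theorem 2 excludes disjoint attractors but does not give a unique stationary measure. We also give no bound on how the transient grows with $N$, so Theorem 1 is compatible with an active phase on the infinite lattice.

**References**

[1] N. Gupte, T. M. Janaki and S. Sinha, arXiv:nlin/0205020 (2002).

[2] E. D. Lumer and G. Nicolis, Physica D **71**, 440 (1994).

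[3] J. Rolf, T. Bohr and M. H. Jensen, Phys. Rev. E **57**, R2503 (1998).

[4] G. Abramson and D. H. Zanette, arXiv:chao-dyn/9805015 (1998).

[5] M. Mehta and S. Sinha, Chaos **10**, 350 (2000).

[6] H. Atmanspacher and H. Scheingraber, arXiv:nlin/0407008 (2004).

[7] J. C. González-Avella and C. Anteneodo, arXiv:1512.03760 (2015).

[8] K. Klemm and S. Bornholdt, Phys. Rev. E **72**, 055101 (2005).

[9] T. M. Janaki, S. Sinha and N. Gupte, arXiv:nlin/0210034 (2002).

[10] Z. Jabeen and N. Gupte, arXiv:nlin/0604056 (2006).

[11] T. Fischer, Ann. Inst. H. Poincaré Probab. Statist. **37**, 421 (2001).

[12] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987).

[13] R. Coutinho and B. Fernandez, J. Nonlinear Sci. **14**, 93 (2004).

[14] E. N. Dancer and P. Hess, J. Reine Angew. Math. **419**, 125 (1991).

[15] R. S. MacKay and J.-A. Sepulchre, Physica D **82**, 243 (1995).
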